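\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\ds}{\,d\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{\textbf{Optimal lower-order constants in Sobolev inequalities under first moment constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq2$, and let $K_p$ be the optimal Euclidean Sobolev constant, rescaled to the uniform probability measure on $\Sn$. We prove that
\[
 \|u\|_{n/(n-1)}\leq 2^{-1/n}K_1\|\nabla u\|_1+\|u\|_1
\]
whenever the first moments of $|u|^{n/(n-1)}$ vanish. Neither coefficient can be lowered, and only constants give equality. The proof builds a vector field from the solution of Aleksandrov's problem of prescribed integral Gauss curvature. We then establish Aubin's $L^p$ inequality with both optimal coefficients, in every dimension, for all $p$ sufficiently close to $1$, to $2$, or to $n$.
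\end{abstract}

\section{Introduction}

Let $n\geq2$ and $1\leq p<n$, and put
\[
 q=\frac{np}{n-p},\qquad \theta=\frac pq=1-\frac pn,\qquad \gamma=\min\{p,2\}.
\]
Let $S_{n,p}$ be the least constant for which $\|v\|_{L^q(\mathbb R^n)}\leq S_{n,p}\|\nabla v\|_{L^p(\mathbb R^n)}$; its value is given in \cite{Aubin76,Talenti}. On the unit sphere $\Sn\subset\mathbb R^{n+1}$ we use the uniform \emph{probability} measure $\sigma$. Accordingly, we set $K=K_p=|\Sn|^{1/n}S_{n,p}$.

Aubin \cite{Aubin79} discovered that the condition
\begin{equation}\label{eq:constraint}
 \int_{\Sn}x\,|u|^q\ds=0
\end{equation}
lowers the Sobolev constant by the factor $2^{-1/n}$, up to an arbitrarily small error. Hang--Wang \cite{HW} treated moments of higher order. Frank--Jin--Wang--Xiong \cite{FJWX} removed the error: for $1<p<n$ there is $B<\infty$ such that \eqref{eq:constraint} implies
\begin{equation}\label{eq:B}
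 \|u\|_q^\gamma\leq 2^{-\gamma/n}K^\gamma\|\nabla u\|_p^\gamma+B\|u\|_p^\gamma .
\end{equation}
Their argument gives no value for $B$. Constant functions show that $B\geq1$, and the natural question is whether $B=1$ is admissible.

For $p=2$ and $n\geq3$, Wei--Yan--Ye showed that it is, first for even and for axially symmetric functions \cite{WYY1} and then in general \cite{WYY2}. Wei--Yan \cite{WY} gave a second proof. Earlier, Chang--Yang \cite{CY} had obtained $B=1$ with some gradient coefficient smaller than $K^2$. The limiting case $p=n=2$ is the Chang--Yang conjecture, proved by Gui--Moradifam \cite{GM}. All these proofs use the conformal invariance of the quadratic problem. We know of no published determination of the best $B$ in \eqref{eq:B} for $p\neq2$. For the related problem without constraints, see Zhou--Zou \cite{ZZ}.

Our main theorem gives $B=1$, in every dimension, for $p=1$ and for the exponents near $1$, $2$ and $n$.

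\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item Every $u\in BV(\Sn)$ satisfying \eqref{eq:constraint} with $p=1$ obeys
\begin{equation}\label{eq:main1}
 \|u\|_{n/(n-1)}\leq 2^{-1/n}K_1\,|Du|(\Sn)+\|u\|_1 .
\end{equation}
\item There is $\varepsilon_n>0$ with the following property. If $1<p<n$ and $p$ is within $\varepsilon_n$ of one of the numbers $1$, $2$, $n$, then every $u\in W^{1,p}(\Sn)$ satisfying \eqref{eq:constraint} obeys
\begin{equation}\label{eq:main}
 \|u\|_q^\gamma\leq 2^{-\gamma/n}K^\gamma\|\nabla u\|_p^\gamma+\|u\|_p^\gamma .
\end{equation}
\end{enumerate}
In each inequality both coefficients are optimal, and equality holds only for constants.
\end{theorem}

For the unnormalized area measure, the optimal lower-order coefficient is thus $|\Sn|^{-\gamma/n}$. We expect \eqref{eq:main} to hold for all $1<p<n$, but we do not prove this. The number $\varepsilon_n$ comes from a compactness argument and is not explicit.

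Part (i) follows from a stronger inequality, in which the moment condition is placed on a weight and the function is arbitrary.

\begin{theorem}\label{thm:weight}
Let $\mu$ be a probability measure on $\Sn$, $n\geq2$, with $\int x\,d\mu=0$, and let $f$ be the density of its absolutely continuous part. Then every $v\in BV(\Sn)$ satisfies
\begin{equation}\label{eq:weight}
 \int_{\Sn}f^{1/n}|v|\ds\leq 2^{-1/n}K_1\,|Dv|(\Sn)+\int_{\Sn}|v|\ds .
\end{equation}
If $v\neq0$, equality holds if and only if $v$ is constant and $\mu=\sigma$.
\end{theorem}

Taking $f$ proportional to $|v|^a$, $a>0$, also gives Gagliardo--Nirenberg inequalities with both optimal coefficients when the first moments of $|v|^a$ vanish.

The main observation is that a positive density with vanishing first moments satisfies Aleksandrov's condition for being an integral Gauss curvature. It can therefore be transported to $\sigma$ by a map that moves every point by less than $\pi/2$. A cap of radius $\pi/2$ has measure $1/2$, and this produces the factor $2^{-1/n}$. We turn the map into a vector field and bound its divergence by the arithmetic--geometric mean inequality. This last device is Gromov's \cite{MS}; see also \cite{CNV}. The interpretation of Aleksandrov's problem as a transport problem is due to Oliker \cite{Oliker07}.

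For part (ii), we study a sequence of counterexamples whose exponents converge. The equality cases of Theorem~\ref{thm:weight} and of the theorems in \cite{WYY2,GM}, or a direct argument when $p\to n\geq3$, force the sequence to approach a constant or to concentrate. To exclude concentration, we cut the function into two pieces and compute the cost of the cut. From \cite{FJWX} we take the averaging over stereographic poles and over hemispheres, and the idea of controlling the two masses by second moments. We obtain the second moment bound from H\"older's inequality, without a stability theorem. This also gives a short proof of \eqref{eq:B} with $B\leq C(n)K^\gamma$.

Section~\ref{sec:gauss} proves Theorem~\ref{thm:weight}. Section~\ref{sec:local} collects the localization estimates, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

Norms, integrals and total variations on $\Sn$ refer to $\sigma$ unless another measure is shown. The mean of $u$ is $\bar u$, and $B_R(e)$ is a geodesic ball. Constants $C,c_0>0$ depend on $n$ and on the radii that have been fixed, but not on $p$. We pass to subsequences without comment.

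\section{Integral Gauss curvature and first moments}\label{sec:gauss}

For $\omega\subset\Sn$, let $\omega^*=\{z\in\Sn:z\cdot x\leq0\text{ for all }x\in\omega\}$. Let $f>0$ be smooth, with $\int f\ds=1$, and suppose that
\begin{equation}\label{eq:aleks}
 \int_\omega f\ds+\sigma(\omega^*)<1
\end{equation}
for every nonempty closed spherically convex set $\omega$ contained in a closed hemisphere. Then there is a smooth function $h>0$ with $\nabla^2h+hI>0$ and
\begin{equation}\label{eq:MA}
 h\det(\nabla^2h+hI)=f\,(h^2+|\nabla h|^2)^{(n+1)/2}\quad\text{on }\Sn .
\end{equation}
This is Aleksandrov's theorem \cite{Aleks}, with the regularity due to Pogorelov and Oliker; see \cite{GL,LSW}. The equation says that the diffeomorphism
\[
 N(x)=\frac{hx+\nabla h}{(h^2+|\nabla h|^2)^{1/2}}
\]
of $\Sn$ pushes $f\ds$ forward to $\sigma$. The distance from $x$ to $N(x)$ is
\[
 d(x)=\arctan|\nabla\log h(x)|<\pi/2 .
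\]

\begin{lemma}\label{lem:aleks}
Every smooth probability density $f>0$ with $\int xf\ds=0$ satisfies \eqref{eq:aleks}.
\end{lemma}

\begin{proof}
If the convex hull of $\omega$ in $\mathbb R^{n+1}$ contains $0$, then $\omega^*$ lies in a hyperplane, and \eqref{eq:aleks} follows from $f>0$. Otherwise, write the point of the convex hull nearest to $0$ as $(\cos r)e$, with $e\in\Sn$ and $0\leq r<\pi/2$. Then $x\cdot e\geq\cos r$ on $\omega$. The case $r=0$ is trivial, so let $t=\tan(r/2)\in(0,1)$. Since $\int(1+x\cdot e)f\ds=1$,
\begin{equation}\label{eq:capmass}
 \int_\omega f\ds<\frac1{1+\cos r}=\frac{1+t^2}2 .
\end{equation}

The nearest point is a convex combination $\sum\lambda_ix_i$ of points $x_i=(\cos r)e+(\sin r)v_i$ of $\omega$, where the $v_i$ are unit vectors orthogonal to $e$ and $\sum\lambda_iv_i=0$. Let $Z=-Z_0e+Z'$, $Z'\perp e$, be a standard Gaussian vector. If $Z/|Z|\in\omega^*$, then
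\[
 Z_0\geq\tan r\,\max_i v_i\cdot Z'\geq\tan r\sum_i\lambda_i(v_i\cdot Z')_+
 =\frac{\tan r}2\sum_i\lambda_i|v_i\cdot Z'| .
\]
The function $s\mapsto\mathbb P(Z_0\geq s)$ is convex on $[0,\infty)$, and $Z_0$ is independent of $Z'$. Hence
\begin{equation}\label{eq:polar}
 \sigma(\omega^*)\leq\sum_i\lambda_i\,\mathbb P\Bigl(Z_0\geq\frac{\tan r}2|v_i\cdot Z'|\Bigr)
 =\frac12-\frac1\pi\arctan\frac t{1-t^2}.
\end{equation}
(A sharp bound of this type was proved by Bezdek--Schneider \cite{BS}.) Finally,
\[
 \tan\frac{\pi t^2}2=\frac{4t^2}\pi\sum_{j=1,3,5,\dots}\frac1{j^2-t^4}
 \leq\frac{\pi t^2}{2(1-t^4)}\leq\frac t{1-t^2}.
\]
So the right-hand sides of \eqref{eq:capmass} and \eqref{eq:polar} add up to at most $1$.
\end{proof}

\begin{lemma}\label{lem:field}
For $f$ as in Lemma~\ref{lem:aleks}, there is a smooth vector field $X$ on $\Sn$ with
\[
 |X|\leq2^{-1/n}K_1,\qquad \operatorname{div}X\geq f^{1/n}-1+\frac{d^2}6 .
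\]
\end{lemma}

\begin{proof}
Let $y=\nabla\log h$ and $W=h^{-1}(\nabla^2h+hI)>0$. By \eqref{eq:MA},
\[
 \nabla y=W-(I+y\otimes y),\qquad \det W=f\cos^{-n-1}d .
\]
Let $F(s)=\bigl(n\int_0^s\sin^{n-1}t\,dt\bigr)^{1/n}$ be the radius of the Euclidean ball with the same volume as a cap of radius $s$. On $[0,\pi/2]$ we have $\sin s\leq F(s)\leq s$ and $F'=(\sin s/F)^{n-1}\leq1$. Since $S_{n,1}=n^{-1}(n/|\mathbb S^{n-1}|)^{1/n}$,
\begin{equation}\label{eq:F}
 \frac1nF(\pi/2)=2^{-1/n}K_1 .
\end{equation}

Define the smooth map $G(y)=F(\arctan|y|)\,y/|y|$ on each tangent space, and put $X=G(y)/n$. The bound on $|X|$ follows from \eqref{eq:F}. The differential $DG$ is symmetric and positive definite. Its eigenvalue is $F'(d)\cos^2d$ in the direction of $y$, and $F(d)\cot d$ in the orthogonal directions. Thus $\det DG=\cos^{n+1}d$, and $\det(DG\,W)=f$. The matrix $DG\,W$ has positive eigenvalues, so
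\[
 \operatorname{div}X=\frac1n\tr(DG\,W)-\frac1n\tr\bigl(DG(I+y\otimes y)\bigr)
 \geq f^{1/n}-\frac{F'(d)+(n-1)F(d)\cot d}n .
\]
It remains to use $F'\leq1$ and $F(d)\cot d\leq d\cot d\leq1-d^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $f_k=e^{t_k\Delta}\mu$ with $t_k\downarrow0$. These are smooth positive probability densities with vanishing first moments. Since $f_k\geq e^{t_k\Delta}f\to f$ in $L^1$, we may assume $\liminf f_k\geq f$ a.e. Let $N_k$ and $d_k$ correspond to $f_k$. Multiplying the inequality in Lemma~\ref{lem:field} by $|v|$ and integrating by parts gives
\[
 \int\Bigl(f_k^{1/n}+\frac{d_k^2}6\Bigr)|v|\ds\leq2^{-1/n}K_1|Dv|(\Sn)+\int|v|\ds .
\]
Fatou's lemma yields \eqref{eq:weight}.

Suppose that equality holds and $v\neq0$. Then $\int d_k^2|v|\ds\to0$, so we may assume $N_k(x)\to x$ a.e.\ on $E=\{v\neq0\}$. For continuous $\varphi\geq0$,
\[
 \int_E\varphi f\ds\leq\liminf_k\int(\varphi\circ N_k)f_k\ds=\int\varphi\ds .
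\]
Hence $f\leq1$ a.e.\ on $E$. Equality in \eqref{eq:weight} now forces $Dv=0$, and then $f=1$. The converse is clear.
\end{proof}

\section{Localization and second moments}\label{sec:local}

Let $1<p<n$ and $\alpha=(n-p)/(p-1)$. The formula of Aubin and Talenti reads
\begin{equation}\label{eq:kappa}
 \kappa_p:=\frac{|\mathbb S^{n-1}|}{|\Sn|}\,\alpha^{p-1}K^p
 =\frac{|\mathbb S^{n-1}|}{n|\Sn|}\left(\frac{n!\,|\Sn|}{|\mathbb S^{n-1}|\,\Gamma(\frac np)\,\Gamma(n+1-\frac np)}\right)^{p/n}.
\end{equation}
It shows that $K_p$ is continuous on $[1,n)$, that $K$ is comparable to $q^{1-1/n}$, and that $\kappa_p=1+O(\theta)$.

Let $c_p=2^{2-p}$ for $p\leq2$ and $c_p=p-1$ for $p\geq2$. Vector-valued $L^p$ functions $a,b$ on any measure space satisfy
\begin{equation}\label{eq:smooth}
 \|a+b\|_p^\gamma\leq\|a\|_p^\gamma+c_p\|b\|_p^\gamma
 \qquad\text{if}\quad\int|a|^{p-2}a\cdot b=0 .
\end{equation}
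For $p\leq2$, this holds because $a\mapsto|a|^{p-2}a$ is $(p-1)$-H\"older with constant $2^{2-p}$. For $p\geq2$, the second derivative of $t\mapsto\|a+tb\|_p^2$ is at most $2(p-1)\|b\|_p^2$ by H\"older's inequality.

Let $b_z(x)=\frac{n-p}p\nabla\log(1-x\cdot z)$, so that $\int b_z(x)\ds(z)=0$. As shown in \cite[Section~2]{FJWX}, stereographic projection gives $\|v\|_q\leq K\|\nabla v+b_zv\|_p$ for a.e.\ pole $z$. Averaging the $p$-th power and using \eqref{eq:smooth}, we get
\begin{equation}\label{eq:U}
 \|v\|_q^\gamma\leq K^\gamma\|\nabla v\|_p^\gamma+B_p\|v\|_p^\gamma,\qquad
 B_p=c_pK^\gamma\Bigl(\int|b_z(x)|^p\ds(z)\Bigr)^{\gamma/p}.
\end{equation}
Here $|b_z|^2=(\frac{n-p}p)^2\frac{1+x\cdot z}{1-x\cdot z}$. Thus $B_p$ is continuous in $p$ and $B_p\leq CK^\gamma$. For $n\geq3$ we have $B_2=1$, because $K_2^2=\frac4{n(n-2)}$ and $\frac{1+x\cdot z}{1-x\cdot z}$ has mean $\frac n{n-2}$. Applying \eqref{eq:U} with smaller exponents, together with the Poincar\'e inequality, gives
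\begin{equation}\label{eq:PS}
 \|v-\bar v\|_j\leq Cj^{1-1/n}\|\nabla v\|_p\qquad(1\leq j\leq q).
\end{equation}

\begin{lemma}\label{lem:IMS}
Let $\psi_\omega\geq0$ be uniformly Lipschitz functions, indexed by a finite measure space, with $\int\psi_\omega^p\,d\omega=1$ and $\int|\nabla\psi_\omega|^p\,d\omega\leq L^p$. Then
\begin{align}
 \Bigl(\int\|\nabla(\psi_\omega u)\|_p^p\,d\omega\Bigr)^{\gamma/p}&\leq\|\nabla u\|_p^\gamma+c_pL^\gamma\|u\|_p^\gamma,\label{eq:IMS1}\\
 \Bigl(\int\|\psi_\omega u\|_q^p\,d\omega\Bigr)^{\gamma/p}&\leq K^\gamma\|\nabla u\|_p^\gamma+(B_p+c_pK^\gamma L^\gamma)\|u\|_p^\gamma .\label{eq:IMS2}
\end{align}
\end{lemma}

\begin{proof}
Since $\int\psi_\omega^{p-1}\nabla\psi_\omega\,d\omega=0$, we may apply \eqref{eq:smooth} to $a=\psi_\omega\nabla u$ and $b=u\nabla\psi_\omega$. This is \eqref{eq:IMS1}. Combining it with \eqref{eq:U} and Minkowski's inequality in $L^{p/\gamma}(d\omega)$ gives \eqref{eq:IMS2}.
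\end{proof}

For the rest of this section, $u\geq0$ lies in $W^{1,p}(\Sn)$, satisfies \eqref{eq:constraint}, and has $\|u\|_q=1$. We write
\begin{equation}\label{eq:notation}
 d\mu=u^q\ds,\qquad\rho=\|u\|_p,\qquad V=\min_{e\in\Sn}\int\bigl(1-(x\cdot e)^2\bigr)d\mu,
\end{equation}
and $e$ denotes a minimizing point. Fix $0<R<\pi/2$. The mass outside the two caps $B_R(\pm e)$ is $O(V)$. Since $|\operatorname{sgn}t-t|\leq1-t^2$ on $[-1,1]$, the constraint gives $\mu(B_R(\pm e))=\frac12+O(V)$. Consequently, if $V$ is small, $m_\pm\geq\mu(B_R(\pm e))$ and $\tau=1-m_+-m_-\geq0$, then Taylor's formula gives
\begin{equation}\label{eq:masses}
 \tau\leq CV,\qquad m_+^\theta+m_-^\theta\geq2^{p/n}-C\theta(\tau+V^2).
\end{equation}

\begin{lemma}\label{lem:variance}
We have $2^{\gamma/n}+c_0V\leq K^\gamma\|\nabla u\|_p^\gamma+CK^\gamma\rho^\gamma$.
\end{lemma}

\begin{proof}
Fix $z\in\Sn$, and let $t=x\cdot z$, $Y=|t|^p$ and $a=1+1/n$. The constraint gives $\int t_\pm\,d\mu=\frac12\int|t|\,d\mu$. By H\"older's inequality, $\int t_\pm^{pa}\,d\mu\leq(\int t_\pm\,d\mu)^{p/n}\|t_\pm u\|_q^p$. Therefore
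\[
 \sum_\pm\|t_\pm u\|_q^p\geq2^{p/n}\frac{\int Y^a\,d\mu}{(\int|t|\,d\mu)^{p/n}}
 \geq2^{p/n}\|Y\|_{L^a(\mu)}\geq2^{p/n}\Bigl(\int Y\,d\mu+\frac1{2n}\Var_\mu Y\Bigr).
\]
The last step uses $(s^a)''\geq a(a-1)$ and $(s^a)'\leq a$ on $(0,1]$. Let $A=\int|x\cdot z|^p\ds(z)\geq c_0$. Then
\[
 \int|x\cdot z|^p\,z\otimes z\ds(z)=\frac A{n+1+p}\,(I+p\,x\otimes x).
\]
As $|x\otimes x-y\otimes y|^2=2(1-(x\cdot y)^2)$, the Cauchy--Schwarz inequality gives
\[
 1-(x\cdot y)^2\leq C\int\bigl(|x\cdot z|^p-|y\cdot z|^p\bigr)^2\ds(z).
\]
Integrating against $\mu\otimes\mu$, we find $V\leq C\int\Var_\mu Y\ds(z)$. Now apply \eqref{eq:IMS2} to the family $A^{-1/p}(x\cdot z)_\pm$.
\end{proof}

The next lemma improves \eqref{eq:U} at the two ends of the range of $p$. Its proof uses the radial change of variable that preserves the $p$-energy, as in \cite{BPS,ZZ}.

\begin{lemma}\label{lem:radial}
Let $0\leq v\in W^{1,p}(\Sn)$.
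\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item If $p\leq9/8$ and $\|v\|_q=1$, then $1\leq K^p\|\nabla v\|_p^p+C\|v\|_p^{1+1/n}$.
\item Suppose that $v$ vanishes outside a set $U$ having the measure of a cap of radius $R<\pi$, and that $\alpha\leq1$ and $\alpha\tan(R/2)<1$. Then, for every constant $c\geq0$,
\[
 \|v+c\|_{L^q(U)}^p\leq K^p\|\nabla v\|_p^p+\frac{\kappa_p\sin^{n-p}R}{(1-\alpha\tan(R/2))^{p-1}}\,c^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By spherical rearrangement, we may assume that $v$ is a nonincreasing function of the distance $t$ from a pole. For $0<R<\pi$ and $0<L\leq\infty$, define an increasing bijection $s:(0,R)\to(0,L)$ by
\[
 s^{-\alpha}=L^{-\alpha}+\alpha\int_t^R\sin^{-\alpha-1}r\,dr .
\]
Then $s'=(s/\sin t)^{\alpha+1}$. Viewing a function of $t$ as a radial function of $s=|y|$ on $\mathbb R^n$ preserves its unnormalized $p$-energy and multiplies the volume element by $(s/\sin t)^{n+\alpha}$.

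(a) Take $R=\pi/4$ and $L=\infty$, and note that $\alpha\geq\max\{4,n\}$. Since $1/\cos r\leq1+\sin^2r$ for $r\leq\pi/4$, we have $s^{-\alpha}\leq(1+2t^2)\sin^{-\alpha}t$. The volume factor is therefore at least $1-4t^2$. Let $\rho_v=\|v\|_p$. Monotonicity gives $v(t)\leq Ct^{-n/q}\min\{1,\rho_v/t\}$, and hence
\[
 c:=v(\pi/4)\leq C\rho_v,\qquad\int v^{q-1}\ds\leq C\rho_v^{1/n},\qquad\int t^2v^q\ds\leq C\rho_v^{1+1/n}.
\]
Apply the Euclidean Sobolev inequality to the transplant of $(v-c)_+$, and use $(v-c)_+^q\geq v^q-qcv^{q-1}$. This gives $K^p\|\nabla v\|_p^p\geq(1-C\rho_v^{1+1/n})_+^\theta$, which implies (a).

(b) Take $L^{-\alpha}=(1-\alpha\tan(R/2))\sin^{-\alpha}R$. Since $\int_0^R\frac{1-\cos r}{\sin^2r}\,dr=\tan(R/2)$,
\[
 s^{-\alpha}-\sin^{-\alpha}t=L^{-\alpha}-\sin^{-\alpha}R+\alpha\int_t^R\frac{1-\cos r}{\sin^{\alpha+1}r}\,dr\leq0 .
\]
So the volume factor is at least $1$. Extend the transplant of $v+c$ by $c(L/s)^\alpha$ for $s>L$. The extension has energy $|\mathbb S^{n-1}|\alpha^{p-1}L^{n-p}c^p$, and the Euclidean Sobolev inequality gives (b).
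\end{proof}

When $p$ is close to $n$, we can cut $u$ along the spheres $\Gamma_s=\{x\cdot z=s\}$ by truncation. Fix $0<b<1$, and let $J\subset[-b,b]$ be an interval of length $\delta$. For $p\geq n-\frac12$, Morrey's inequality on $\Gamma_s$, integrated in $s$, gives
\begin{equation}\label{eq:morrey}
 \essinf_{s\in J}\,\max_{\Gamma_s}|v|^p\leq C\delta^{-1}\bigl(\|\nabla v\|_p^p+\|v\|_p^p\bigr).
\end{equation}

\begin{lemma}\label{lem:cut}
Fix $0<b<1$, and let $p$ be sufficiently close to $n$. Let $z\in\Sn$, and let $k-1$ disjoint intervals of length $\delta$ in $[-b,b]$ be given, where $k\in\{2,3\}$. For each of the following estimates, one can choose a value $s$ in every interval so that the spheres $\Gamma_s$ divide $\Sn$ into zones $U_1,\dots,U_k$ satisfying it:
\begin{align}
 \sum_j\mu(U_j)^\theta&\leq K^p\|\nabla u\|_p^p+k(1+C\theta)\bigl(\rho+C\delta^{-1/p}\|\nabla u\|_p\bigr)^p,\label{eq:cut1}\\
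 \sum_j\mu(U_j)^\theta&\leq K^p\|\nabla u\|_p^p+C\delta^{-1}\rho^p\qquad\text{provided }K^p\delta\geq C .\label{eq:cut2}
\end{align}
\end{lemma}

\begin{proof}
If $u\leq c$ on the chosen spheres, Lemma~\ref{lem:radial}(b) applies to each $(u-c)_+1_{U_j}$ and gives
\[
 \sum_j\mu(U_j)^\theta\leq K^p\int_{\{u>c\}}|\nabla u|^p\ds+k(1+C\theta)c^p .
\]
By \eqref{eq:morrey} for $u-\bar u$, and since $\bar u\leq\rho$, we can take $c=\rho+C\delta^{-1/p}\|\nabla u\|_p$. This proves \eqref{eq:cut1}. For \eqref{eq:cut2}, let $c'$ be the largest of the numbers $\essinf_{s\in J}\max_{\Gamma_s}u$ over the given intervals, and take $c=\max\{\rho,2c'\}$. Then \eqref{eq:morrey} for $\min\{u,c\}$ gives
\[
 c^p\leq C\delta^{-1}\Bigl(\int_{\{u<c\}}|\nabla u|^p\ds+\rho^p\Bigr),
\]
and \eqref{eq:cut2} follows.
\end{proof}

\begin{lemma}\label{lem:three}
There are $b<1$ and $c_1>0$, depending only on $n$, with the following property. For $\delta=c_1\sqrt V$, one can choose $z$ and two intervals in Lemma~\ref{lem:cut} so that each of the three zones has $\mu$-mass at least $\delta^{n+2}$, whichever values $s$ are chosen.
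\end{lemma}

\begin{proof}
There is $\eta=\eta(n)>0$ such that for any $a_1,a_2,a_3\in\Sn$ some $z$ satisfies
\[
 |a_i\cdot z|\leq1-\eta,\qquad|(a_i-a_j)\cdot z|\geq\eta|a_i-a_j|\qquad\text{for all }i,j .
\]
Indeed, for small $\eta$ each condition fails only on a set of small measure. Put $b=1-\eta$ and $H=\{x:\mu(B_\delta(x))\geq\delta^{n+2}\}$. It suffices to find three points of $H$ with $|a_i-a_j|\geq4\delta/\eta$ for $i\neq j$. The two intervals then fit between the projections of the caps $B_\delta(a_i)$.

The complement of $H$ is covered by $C\delta^{-n}$ caps of radius $\delta$ centered in it, so its mass is at most $C\delta^2$. If there are no three such points, then $H\subset B_{C\delta}(a)\cup B_{C\delta}(a')$ for some $a,a'$. The constraint gives $|ma+(1-m)a'|\leq C\delta$ for some $m\in[0,1]$, and thus $|a+a'|\leq C\delta$. Hence $0<V\leq C\delta^2=Cc_1^2V$, which is false for small $c_1$.
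\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We use two results from the quadratic theory. The first is due to Wei--Yan--Ye \cite[Theorem~1.2 and Proposition~7.1]{WYY2}. Let $n\geq3$, let $0\leq u\in H^1(\Sn)$, and let $u^{2n/(n-2)}\ds+\sum\nu_i\delta_{x_i}$ be a probability measure with vanishing first moments. Then
\begin{equation}\label{eq:WYY}
 2^{-2/n}\Bigl(K_2^2\|\nabla u\|_2^2+\sum_i\nu_i^{1-2/n}\Bigr)+\|u\|_2^2\geq1,
\end{equation}
and equality holds only if the measure is $\sigma$ or consists of two antipodal atoms. The second is due to Gui--Moradifam \cite[Section~4]{GM}. If $w\in H^1(\mathbb S^2)$, $\bar w=0$ and $\int xe^w\ds=0$, then
\begin{equation}\label{eq:GM}
 \log\int e^w\ds\leq\frac18\|\nabla w\|_2^2,
\end{equation}
with equality only for $w=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\noindent\textit{Step 1. Part \textup{(i)} and optimality.}
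Normalize $\|u\|_{n/(n-1)}=1$, and apply Theorem~\ref{thm:weight} with $f=|u|^{n/(n-1)}$ and $v=u$. This gives \eqref{eq:main1} and its equality case. Constants show that the lower-order coefficients are optimal. For $p=1$, the indicator of two small antipodal caps of total measure $m$ has variation $(2^{1/n}+o(1))K_1^{-1}m^{1-1/n}$. So the gradient coefficient is optimal. For $p>1$, its optimality is part of \cite[Theorem~1.1]{FJWX}.

\medskip
\noindent\textit{Step 2. Limits of counterexamples.}
Suppose that (ii) or its equality statement fails. Then there are exponents $p=p_k\in(1,n)$ tending to $p_0\in\{1,2,n\}$ and nonconstant functions $u=u_k\geq0$ satisfying \eqref{eq:constraint}, $\|u\|_q=1$ and
\begin{equation}\label{eq:failure}
 K^\gamma\|\nabla u\|_p^\gamma\leq2^{\gamma/n}(1-\rho^\gamma).
\end{equation}
We use the notation \eqref{eq:notation}, usually omit $k$, and rotate so that $e$ is fixed. Lemma~\ref{lem:variance} gives
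\begin{equation}\label{eq:V}
 V\leq CK^\gamma\rho^\gamma .
\end{equation}
We may assume that $\rho\to\rho_0$. We claim that $\rho_0\in\{0,1\}$ unless $p_0=n=2$.

Suppose first that $p_0<n$, and let $q_0=\lim q$. We may assume that $u\to u_0$ a.e.\ and in $L^s$ for $s<q_0$, so that $\rho_0=\|u_0\|_{p_0}$. We may also assume that
\[
 u^q\ds\rightharpoonup u_0^{q_0}\ds+\nu,\qquad K^p|\nabla u|^p\ds\rightharpoonup\pi_0
\]
with measures $\nu,\pi_0\geq0$. Use Young's inequality $|\nabla u|^p\geq pY\cdot\nabla u-(p-1)|Y|^{p/(p-1)}$ with smooth fields $Y$, taking $|Y|\leq1$ if $p_0=1$. In the limit we get $\pi_0\geq K_{p_0}^{p_0}|\nabla u_0|^{p_0}\ds$, where the right-hand side means $K_1|Du_0|$ if $p_0=1$.

For fixed $L$, the functions $u^q-(u-L)_+^q\leq qLu^{q-1}$ are uniformly integrable. Hence $\lim\int\varphi^q(u-L)_+^q\ds\geq\int\varphi^{q_0}\,d\nu$ for smooth $\varphi\geq0$. Apply \eqref{eq:U} to $\varphi(u-L)_+$, and let first $k$ and then $L$ tend to infinity. We obtain $\|\varphi\|_{L^{q_0}(\nu)}\leq\|\varphi\|_{L^{p_0}(\pi_0)}$. By \cite[Lemma~I.2]{Lions}, $\nu=\sum\nu_i\delta_{x_i}$ and $\pi_0(\{x_i\})\geq\nu_i^{1-p_0/n}$. Since $|Du_0|$ has no atoms, \eqref{eq:failure} yields
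\begin{equation}\label{eq:relaxed}
 2^{-p_0/n}\Bigl(K_{p_0}^{p_0}\|\nabla u_0\|_{p_0}^{p_0}+\sum_i\nu_i^{1-p_0/n}\Bigr)+\|u_0\|_{p_0}^{p_0}\leq1 .
\end{equation}
If $p_0=2$, then $u_0=0$ or $u_0=1$ by \eqref{eq:WYY}. Let $p_0=1$. The limit measure has vanishing first moments, so $\nu_i\leq\frac12$ and $\nu_i\leq2^{-1/n}\nu_i^{1-1/n}$. Thus \eqref{eq:relaxed} forces equality in \eqref{eq:weight} for $f=u_0^{q_0}$ and $v=u_0$. Again $u_0=0$ or $u_0=1$.

Now suppose that $p_0=n\geq3$. Choose $z$ with $\int(x\cdot z)^2d\mu\geq\frac1{n+1}$. By the constraint, $\int(x\cdot z)_\pm\,d\mu\geq\frac1{2(n+1)}$. So both sets $\{\pm x\cdot z\geq\frac1{4(n+1)}\}$ have mass at least $\frac1{4(n+1)}$. We cut between them. Since $\theta\to0$ and $K\to\infty$, \eqref{eq:cut1} and \eqref{eq:failure} give $1\leq(1-\rho_0^2)^{n/2}+\rho_0^n$. As $n>2$, the claim follows.

\medskip
\noindent\textit{Step 3. Functions close to a constant.}
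We exclude the case $\rho\to1$. If $p_0=n=2$, we assume in this step that $1-\rho^p=O(\theta)$. By \eqref{eq:failure}, $K\|\nabla u\|_p\to0$, so $\bar u\to1$. Write $u=\bar u(1+\phi)$ and $\varepsilon=\|\nabla\phi\|_p>0$. Then $\bar\phi=0$, $K\varepsilon\to0$, and
\begin{equation}\label{eq:near}
 2^{-\gamma/n}(K\varepsilon)^\gamma\leq\|1+\phi\|_q^\gamma-\|1+\phi\|_p^\gamma\leq\|1+\phi\|_q^\gamma-1 .
\end{equation}
If $p_0=1$, Taylor's formula and \eqref{eq:PS} bound the right-hand side by $C\varepsilon^{\min\{q,2\}}=o(\varepsilon^p)$, a contradiction.

Let $p_0=2<n$. We may assume that $\phi/\varepsilon\to\zeta$ in $L^2$, where $\bar\zeta=0$ and $\|\nabla\zeta\|_2\leq1$. Fix $2<a<\min\{3,q_0\}$. For $s\in\{p,q\}$,
\[
 (1+\phi)^s=1+s\phi+\binom s2\phi^2+O(|\phi|^a+|\phi|^q).
\]
By \eqref{eq:constraint} and \eqref{eq:PS}, $\int x\zeta\ds=0$. Thus $\zeta$ contains only spherical harmonics of degree at least two, and $\|\zeta\|_2^2\leq\frac1{2(n+1)}$. The middle term of \eqref{eq:near} equals $(\frac4{n-2}\|\zeta\|_2^2+o(1))\varepsilon^2$. Since $\varepsilon^\gamma\geq\varepsilon^2$, we get $2^{-2/n}\leq\frac n{2(n+1)}$, which is false.

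Let $p_0=n$, and put $\lambda=q\varepsilon$. Taylor's formula gives
\begin{equation}\label{eq:series}
 \Bigl|(1+\phi)^q-\sum_{0\leq j\leq q}\binom qj\phi^j\Bigr|\leq|\phi|^q .
\end{equation}
By \eqref{eq:PS}, the term of order $j$ has $L^1$ norm at most $(C\lambda j^{-1/n})^j$. The remainder obeys the same bound with $j=q$. These bounds are at most $2^{-j}e^{C\lambda^n}$, and their sum over $j\geq2$ is $O(\lambda^2)$ when $\lambda\leq1$. Hence
\[
 \log\|1+\phi\|_q\leq\frac Cq(\lambda^2+\lambda^n)\leq Cq^{2/n-1}(K\varepsilon)^2+C(K\varepsilon)^n .
\]
For $n\geq3$ this contradicts \eqref{eq:near}.

For $n=2$, formula \eqref{eq:kappa} gives
\begin{equation}\label{eq:two}
 K^pq^{-p}=\bigl(\tfrac14+o(1)\bigr)\theta,\qquad\kappa_p=4^{-\theta}\bigl(1+\theta+O(\theta^2)\bigr).
\end{equation}
Our assumption and \eqref{eq:failure} then show that $\lambda$ is bounded. So we may assume that $\lambda$ converges and that $q\phi\to w\in H^1$ a.e. The bounds for \eqref{eq:series} give uniform integrability, so $(1+\phi)^q\to e^w$ in $L^1$. Dividing \eqref{eq:near} by $\theta$, we get
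\[
 \tfrac18\|\nabla w\|_2^2\leq\tfrac18\lim\lambda^2\leq\log\int e^w\ds .
\]
By \eqref{eq:GM}, $w=0$, and so $\lambda\to0$. As before, \eqref{eq:constraint} and \eqref{eq:series} show that $\zeta=\lim\phi/\varepsilon$ satisfies $\|\zeta\|_2^2\leq\frac16$. Now \eqref{eq:near} gives $(\frac18+o(1))\lambda^p\leq(\frac1{12}+o(1))\lambda^2$, which is impossible.

\medskip
\noindent\textit{Step 4. Concentration when $p_0<n$.}
Suppose that $p_0<n$ and $\ell:=\rho^\gamma\to0$. By \eqref{eq:V}, $V\leq C\ell$. Fix a small $R>0$ and a smooth function $\vartheta:\Sn\to[0,\pi]$ with $\vartheta=0$ on $B_R(e)$, $\vartheta=\pi$ on $B_R(-e)$ and $|\nabla\vartheta|\leq1.05$. Let $T$ be the complement of these two caps.

Apply \eqref{eq:IMS2} to a partition consisting of three functions, equal to $1$ on $B_{R/2}(e)$, on $B_{R/2}(-e)$ and on $T$, respectively. With \eqref{eq:masses} and \eqref{eq:failure}, this gives $\mu(T)^\theta\leq C\ell$. Since $\theta\leq1-1/n$, we have $\mu(T)=o(\ell)$.

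Next, put
\[
 (\eta_+,\eta_-)=\begin{cases}(1-\vartheta/\pi,\ \vartheta/\pi),&p_0=1,\\(\cos(\vartheta/2),\ \sin(\vartheta/2)),&p_0=2,\end{cases}
 \qquad\psi_\pm=\frac{\eta_\pm}{(\eta_+^p+\eta_-^p)^{1/p}}.
\]
For $p_0=2$, these are flattened versions of the multipliers $\sqrt{1\pm x\cdot e}$ used in \cite{WYY1}. Since $\nabla\eta_\pm$ vanishes where $\eta_\pm$ does, $\psi_\pm\to\eta_\pm$ in $C^1$. By \eqref{eq:masses} with $m_\pm=\|\psi_\pm u\|_q^q$ and $\tau\leq\mu(T)$,
\[
 \sum_\pm\|\psi_\pm u\|_q^p\geq2^{p/n}-o(\ell).
\]
If $p_0=2$, we bound the left-hand side by \eqref{eq:IMS2}. If $p_0=1$, we use Lemma~\ref{lem:radial}(a) and \eqref{eq:IMS1}, noting that $\rho^{1+1/n}=o(\ell)$. In both cases,
\begin{equation}\label{eq:Lambda}
 2^{\gamma/n}\leq K^\gamma\|\nabla u\|_p^\gamma+(\Lambda+o(1))\ell,\qquad
 \Lambda=\begin{cases}4.2\,K_1/\pi,&p_0=1,\\[2pt]1+\dfrac{1.05^2}{n(n-2)},&p_0=2 .\end{cases}
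\end{equation}
By \eqref{eq:F}, $2^{-1/n}K_1\leq n^{1/n-1}\leq2^{-1/2}$, and $4.2<\pi\sqrt2$. Also $1.05^2<2\log2$. So $\Lambda<2^{p_0/n}$ in both cases, and \eqref{eq:Lambda} contradicts \eqref{eq:failure}.

\medskip
\noindent\textit{Step 5. Concentration when $p_0=n$.}
Suppose that $p_0=n\geq2$ and $\rho\to0$. We first show that
\begin{equation}\label{eq:Vsmall}
 V^2=o(\rho^\gamma).
\end{equation}
Otherwise $V\geq c_0\rho^{\gamma/2}$ along a subsequence, and \eqref{eq:V} gives $V\geq c_0K^{-\gamma}$. Then $\delta=c_1\sqrt V$ satisfies $K^p\delta\to\infty$, $\delta^\theta\to1$ and $\rho^p/\delta\to0$. Lemma~\ref{lem:three}, \eqref{eq:cut2} and \eqref{eq:failure} give $3\leq2$, which is absurd.

Fix a small $R>0$. Apply \eqref{eq:cut2} with $z=e$, cutting along spheres about $e$ and $-e$ of radii between $R/4$ and $R/2$. Let $\tau$ be the mass of the middle zone. By \eqref{eq:masses} and \eqref{eq:failure},
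\begin{equation}\label{eq:tau}
 \tau^\theta+2^{p/n}\rho^\gamma\leq C\theta(\tau+V^2)+C\rho^p .
\end{equation}
For large $k$ we have $C\theta\tau\leq\frac12\tau^\theta$. If $n\geq3$, then $\rho^p=o(\rho^\gamma)$, and \eqref{eq:Vsmall} and \eqref{eq:tau} are contradictory. This completes the proof for $n\geq3$. If $n=2$, we obtain $\tau^\theta\leq C\rho^p$, and hence $\tau=o(\rho^p)$.

\medskip
\noindent\textit{Step 6. The remaining case $p_0=n=2$.}
Let $r=\rho^p$. By Step~3, we may assume that $(1-r)/\theta\to\infty$. Fix a small $R>0$. We claim that
\begin{equation}\label{eq:half}
 \mu(B_{R/2}(\pm e))\to\tfrac12,\qquad\sum_\pm\mu(B_{R/2}(\pm e))^\theta\geq2^{p/2}-o(\theta r).
\end{equation}
If $r\to0$, this follows from Step~5 and \eqref{eq:masses}. Otherwise, by \eqref{eq:masses}, it suffices to show that $V\to0$. If $V\geq c_0$, then Lemma~\ref{lem:three}, \eqref{eq:cut1} and \eqref{eq:failure} give
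\[
 3-C\theta\leq2(1-r)+3r+C\|\nabla u\|_p,\qquad\|\nabla u\|_p\leq C\sqrt{\theta(1-r)} .
\]
These imply $1-r\leq C\theta$, contrary to our assumption. This proves \eqref{eq:half}.

Put $v=q(u/\rho-1)$, so that $\bar v\leq0$. Let
\[
 M'=\max_\pm\ \essinf_{R/2<t<R}\ \max_{\partial B_t(\pm e)}v,\qquad M=\max\{1,2M'\},\qquad w_k=\min\{v,M\}.
\]
By \eqref{eq:morrey} applied to $w_k-\bar w_k$,
\begin{equation}\label{eq:M}
 M\leq1+C\|\nabla w_k\|_p .
\end{equation}
Choose caps $D_\pm$ about $\pm e$, of radii in $(R/2,R)$, with $v\leq M$ on $\partial D_\pm$. Let $c=\rho(1+M/q)$ and $E_\pm=D_\pm\cap\{u>c\}$. Suppose that $E_\pm\subset U_\pm\subset D_\pm$, and apply Lemma~\ref{lem:radial}(b) to $(u-c)_+1_{D_\pm}$ and $U_\pm$. A cap of radius $t$ in $\mathbb S^2$ has measure at least $\frac14\sin^2t$. So \eqref{eq:failure} and \eqref{eq:two} give
\begin{equation}\label{eq:outer}
 \begin{aligned}
 \bigl(\tfrac14+o(1)\bigr)\|\nabla w_k\|_p^p
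 &\leq\frac1{\theta r}\Bigl(2^{p/2}-\sum_\pm\mu(U_\pm)^\theta\Bigr)\\
 &\quad+\frac1\theta\Bigl((1+\beta\theta)\Bigl(1+\frac Mq\Bigr)^p\sum_\pm\sigma(U_\pm)^\theta-2^{p/2}\Bigr),
 \end{aligned}
\end{equation}
where $\beta=1+2\tan(R/2)+o(1)$.

Take first $U_\pm=D_\pm$. By \eqref{eq:half}, $\|\nabla w_k\|_p^p\leq C(M+q^{1-p}M^p)$. Together with \eqref{eq:M}, this bounds $M$ and $\|\nabla w_k\|_p$. Next,
\[
 \mu(\{u\leq c\})\leq c^q\leq e^Mr^{1/\theta}=o(r),
\]
because $(1-r)/\theta\to\infty$. So the first term on the right of \eqref{eq:outer} is at most $o(1)$ also for $U_\pm=E_\pm$. The left-hand side is nonnegative, and hence $\sigma(E_\pm)$ stays away from $0$. We may thus assume that $\sigma(E_\pm)\to\sigma_\pm>0$, $M\to M_0$, and $w_k\to w\in H^1$ a.e.\ and in $L^1$. Then $\bar w\leq0$, and $w=M_0$ on subsets of $B_R(\pm e)$ of measure at least $\sigma_\pm$. In the limit, \eqref{eq:outer} becomes
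\begin{equation}\label{eq:upper}
 \tfrac14\|\nabla w\|_2^2\leq2M_0+\log(\sigma_+\sigma_-)+2+2\log2+4\tan(R/2).
\end{equation}

Finally, we bound $\|\nabla w\|_2$ from below. Fix a quasicontinuous representative of $w$. A compact planar set of area $A$ has logarithmic capacity at least $\sqrt{A/\pi}$ \cite[Theorem~5.3.5]{Ransford}. Apply this to the orthogonal projections of large compact subsets of $\{w=M_0\}\cap B_R(\pm e)$. We obtain probability measures $\nu_\pm$ on these sets with
\[
 -\iint\log\frac{|x-y|^2}4\,d\nu_\pm\,d\nu_\pm\leq-\log\sigma_\pm+O(R^2).
\]
Here and below the implied constants are absolute. The Green function of $-\Delta$ on $(\mathbb S^2,\sigma)$ with mean zero is $\mathcal G(x,y)=-\log(|x-y|^2/4)-1$. It equals $-1+O(R^2)$ on $B_R(e)\times B_R(-e)$. With $\nu=\nu_++\nu_-$, we therefore have
\[
 2M_0\leq\int(w-\bar w)\,d\nu\leq\tfrac14\|\nabla w\|_2^2+\iint\mathcal G\,d\nu\,d\nu
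 \leq\tfrac14\|\nabla w\|_2^2-\log(\sigma_+\sigma_-)-4+O(R^2).
\]
Combining this with \eqref{eq:upper} gives $2\leq2\log2+O(R)$, which is false for small $R$.
\end{proof}

\end{document}
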